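\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\lk}{lk}

\title{Pseudo-Anosov flows and characterizing slopes for the $(-2,3,7)$-pretzel knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that every slope greater than $17$ is characterizing for the $(-2,3,7)$-pretzel knot, as is every non-integer slope $p/q$ with $p\leq -21$ or $q\geq 25$. The main tool is the action of the fundamental group of the surgered manifold on the leaf space of a pseudo-Anosov flow. For an arbitrary hyperbolic $L$-space knot, the same tool gives a range of characterizing slopes that depends only on the genus.
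\end{abstract}
\maketitle

\section{Introduction}
A slope $p/q$ is {\em characterizing} for a knot $K\subseteq S^3$ if $S^3_{p/q}(K')\cong S^3_{p/q}(K)$ implies $K'=K$. For the $(-2,3,7)$-pretzel knot $12n242$, McCoy \cite{McC} proved that $p/q$ is characterizing when $q\geq 49$, when $p\geq\max\{24q,441\}$, and when $q\geq 2$ and $p\leq-\max\{12+4q^2-2q,441\}$. The two lens space slopes are also characterizing: $19$ by work of Baker \cite{Ba}, and $18$ by recent work of Schmalian and Sivek \cite{SS}. We enlarge all three of McCoy's ranges. The second becomes a half-line containing both lens space slopes.

\begin{thm}\label{thm:main}
The slope $p/q$ is characterizing for $12n242$ in each of the following cases:
\begin{enumerate}[(i)]
\item $q\geq 25$;
\item $p/q>17$;
\item $q\geq 2$ and $p\leq -21$.
\end{enumerate}
\end{thm}

Part (i) only requires a sharper volume estimate in McCoy's argument. Parts (ii) and (iii) make no use of volume. If two knots share a surgery $Y$, we take a pseudo-Anosov flow on $Y$ coming from one of them and map a Seifert surface of the other to its leaf space. Counting the triangles that land on branch points gives inequalities of Milnor--Wood type. This method also applies to other knots.

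\begin{thm}\label{thm:general}
Let $J$ be a hyperbolic fibred knot of genus $g$ with degeneracy locus $\delta$, and suppose that $|p|\geq 8g-1$ and $\Delta(p/q,\delta)\geq 8g-1$. If $J'$ is a fibred knot of genus at most $g$ with $S^3_{p/q}(J')\cong S^3_{p/q}(J)$, then $J'=J$.
\end{thm}

\begin{cor}\label{cor:Lspace}
Let $J$ be a hyperbolic $L$-space knot of genus $g$. If $|p|\geq 4q(q+g)+8g$ and $p/q$ is not a negative integer, then $p/q$ is characterizing for $J$. In particular, every integer $n\geq 12g+4$ is characterizing.
\end{cor}

McCoy \cite{McH} showed, without an explicit bound, that such a knot has only finitely many non-characterizing slopes other than negative integers. The effective results of Wakelin \cite{Wa} and Sorya--Wakelin \cite{SW} concern large denominators and depend on the geometry of the knot complement.

One would like to know that every slope, or at least every non-integer slope, is characterizing for $12n242$. We do not prove this. Section~\ref{sec:rest} describes what is left.

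\subsection*{Related ideas}
The cocycles in Section~\ref{sec:cocycles} amount to changing the cyclic order at the branch points of a leaf space. Boyer, Gordon and Hu \cite{BGH} introduced this operation to construct actions on the circle. The proof of (ii) shows that the second knot has degeneracy slope $18$, after which an argument of Schmalian and Sivek identifies it. Lemma~\ref{lem:neg} refines a grading argument from \cite{McT}.

\subsection*{Conventions}
\begin{itemize}
\item Slopes $p/q$ are in lowest terms with $q\geq1$. We write $P=|p|$ and assume $P\neq0$.
\item The symbol $\cong$ means orientation-preserving homeomorphism, and $\overline J$ is the mirror of $J$.
\item Alexander polynomials are symmetric with $\Delta_J(1)=1$, and $L$-space knots have positive $L$-space surgeries.
\item The letter $K$ always stands for $12n242$. This is an $L$-space knot of genus $5$.
\end{itemize}

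\section{Preliminaries}

\subsection{Flows and leaf spaces}\label{sec:flows}
Let $J$ be a hyperbolic fibred knot of genus $g$, with exterior $M$, fibre $F$, meridian $\mu$ and longitude $\lambda$. Consider the suspension flow of its pseudo-Anosov monodromy. The stable prongs at $\partial F$ sweep out a multicurve $\delta\subseteq\partial M$, the {\em degeneracy locus}. The number of these prongs is $\kappa=\Delta(\delta,\lambda)\geq1$. If the interior singular orbit $\sigma$ has $n_\sigma\geq3$ prongs and meets $F$ in $\ell_\sigma$ points, then the Euler--Poincar\'e formula reads
\begin{equation}\label{eq:EP}
\kappa+\sum_\sigma (n_\sigma-2)\ell_\sigma=4g-2.
\end{equation}

Let $Y=S^3_{p/q}(J)$ and $G=\pi_1(Y)$, and suppose that $m=\Delta(p/q,\delta)\geq3$. The flow induces a pseudo-Anosov flow on $Y$ in which the dual knot $\gamma$ is a singular orbit with $n_\gamma=m$ prongs \cite{Fr}. The orbit space $\cO$ of its lift to the universal cover is a plane. Let $T$ be the space of stable leaves in $\cO$.

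As observed by Agol and Gu\'eritaud, this flow has no perfect fits. Indeed, a perfect fit rectangle has no singular point in its interior, so it would lift to the orbit space of the suspension flow, where there are none. By Fenley's work \cite{Fe1,Fe2}, the absence of perfect fits has the following consequences.
\begin{itemize}
\item The group $G$ is Gromov hyperbolic, so the aspherical manifold $Y$ is hyperbolic.
\item The space $T$ is Hausdorff. Thus it is a topological $\R$-tree on which $G$ acts.
\item A non-trivial element of $G$ fixes at most one point of $T$. Point stabilizers are trivial or infinite cyclic, generated by a closed orbit.
\end{itemize}

The branch points of $T$ are the singular leaves. For a singular orbit $\sigma$, possibly $\gamma$, let $S_\sigma\subseteq T$ be the corresponding $G$-orbit. The {\em directions} at $v\in S_\sigma$, that is, the components of $T\setminus\{v\}$, are cyclically labelled by $\Z/n_\sigma$. An oriented segment passing through $v$ has a {\em turn} there, namely the label of its outgoing direction minus that of its incoming direction. A turn other than $\pm1$ is {\em sharp}.

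An unstable arc with no singular point in its interior projects to a segment without sharp turns. Finitely many such projections cover any compact segment, so a compact segment has only finitely many sharp turns.

For each non-trivial $\eta\in G$ we choose a {\em base point} $x$ fixed by $\eta$, which is a point or an end of $T$. There are three cases.
\begin{itemize}
\item If $\eta$ fixes no point, then $x$ is an end of its axis.
\item If $\eta$ fixes a point and all directions there, then it preserves an unstable half-leaf. This projects to a ray without sharp turns, and $x$ is the end of that ray.
\item Otherwise $x$ is the fixed point of $\eta$, and $\eta$ rotates the directions at $x$ non-trivially.
\end{itemize}

We also use the tree $\wT$ dual to the stable foliation of the universal cover of the punctured fibre, with a point added for each cusp. Let $\wS$ be the set of cusp points. The group $\pi_1(M)$ acts on $\wT$, and there is an equivariant map $\wT\to T$. This map is bijective on directions, except at $\wS$, where it is the reduction $\Z\to\Z/m$.

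Take a segment of $T$ with endpoints in $S_\gamma$, and choose an integer lift of each of its turns at $S_\gamma$, lifting $\pm1$ to $\pm1$. Lifting unstable arcs one at a time produces a segment of $\wT$ with these turns. The kernel of $\pi_1(M)\to G$ acts simply transitively on the set of such lifts.

\subsection{Cocycles}\label{sec:cocycles}
A {\em triangle} is an ordered triple $(x_0,x_1,x_2)$ of points or ends of $T$. If the $x_i$ are distinct, then the sides $[x_0,x_1]$, $[x_1,x_2]$, $[x_2,x_0]$ have one common point, the {\em centre}. The {\em turns of the triangle} are the turns of its sides at the centre. There is one turn if the centre is a vertex. Otherwise there are three non-zero turns with sum zero, so no two of them are opposite.

Fix a singular orbit $\sigma$, put $n=n_\sigma$, and let $f$ be an odd function from $\Z/n$ to a torsion-free abelian group. On a triangle centred in $S_\sigma$, let $c_{\sigma,f}$ be the sum of $f$ over its turns. On all other triangles let it be zero. This is a $G$-invariant alternating cocycle, because the contribution of each $v\in S_\sigma$ is the coboundary of the function which applies $f$ to the turn of a segment at $v$.

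We need two kinds of function. For $0<u<n$ let
\[
f_u(k)=\begin{cases}1-2\{uk/n\}&\text{if } uk\neq0 \text{ in }\Z/n,\\ 0&\text{otherwise,}\end{cases}
\]
where braces denote the fractional part, and write $c_{\sigma,u}=c_{\sigma,f_u}$. On a triangle with three turns, $c_{\sigma,u}$ takes a value in $\{0,\pm1\}$, and $c_{\sigma,1}=\pm1$ records the cyclic order of the three directions. Secondly, we use $k\mapsto[k]\in\cA$, where $\cA$ is generated by the symbols $[k]$ subject to $[-k]=-[k]$ and $[0]=[1]=[n/2]=0$. This group is free abelian. We call its basis elements, taken up to sign, {\em classes}.

Suppose that $\eta\subseteq Y$ is the dual knot of a surgery on some knot in $S^3$ with Seifert surface $\Sigma$, oriented so that $\partial\Sigma=P\eta$. A point or end $x$ fixed by $\eta$ determines an equivariant map from the cusps of the knot group to the orbit of $x$. Thus $c_{\sigma,f}$ defines a class in $H^2(Y,\eta)$. Its value $c_{\sigma,f}(\Sigma)$ is the sum of its values on the $4g(\Sigma)-2$ triangles of any ideal triangulation of $\Sigma$. The same definitions apply to $\wT$ and give classes in $H^2(M,\partial M)$.

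\begin{lem}\label{lem:cong}
Let $x$ be the base point of $\eta$ or a point of $T$ fixed by $\eta$, and assume $x\notin S_\sigma$. Let $k_1,\dots,k_t$ be the sharp turns at $S_\sigma$ along one period of the axis of $\eta$, with $t=0$ if $\eta$ fixes a point.
\begin{enumerate}[(a)]
\item If $f(1)=0$, then $c_{\sigma,f}(\Sigma)=P\sum_i f(k_i)$.
\item Let $e_u$ be the number of $i$ with $uk_i=0$. There are integers $N$ and $\epsilon$ such that
\[
c_{\sigma,u}(\Sigma)\equiv(n-2u)N+P(\epsilon+e_u)\pmod{2P}\qquad\text{for }0<u<n.
\]
Moreover $N/P\equiv\pm\lk(\eta,\sigma)\pmod 1$, with a sign independent of $\sigma$.
\item If $\eta=\gamma\neq\sigma$ and $x\in S_\gamma$, then $c_{\sigma,1}(F)=\pm(n-2)\ell_\sigma$. The same holds in $\wT$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $y=x$ if $x\in T$. Otherwise let $y$ be a non-branch point of the axis or ray defining $x$. Triangulate the compact surface $\Sigma$ with $P$ vertices, all on the boundary. Map their lifts equivariantly to the orbit of $y$, so that consecutive vertices of one boundary line go to the points $\eta^iy$. Since $c_{\sigma,f}(x,y,\eta y)=0$, this triangulation also computes $c_{\sigma,f}(\Sigma)$.

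If $f(1)=0$, then summing $f$ over all turns of an edge at $S_\sigma$ gives a finite sum, and $c_{\sigma,f}$ is the coboundary of this function. The interior edges cancel, which proves (a).

For each edge choose a path in $\cO$ lying over its segment, and push it off the lifts of $\sigma$. Make these choices equivariantly, and use translates of a single path for all boundary edges. Each turn $k$ acquires an integer lift $\tilde k$, and we arrange that turns $\pm1$ lift to $\pm1$. The boundary of a triangle winds $\frac1n\sum\tilde k$ times around the singular point in the leaf $v$, where the sum is over the turns of its sides at $v$.

The universal cover of $Y$ is $\cO\times\R$, so the paths determine a map $\Sigma\to Y$ whose boundary runs $P$ times around a loop homotopic to $\eta$. The total winding number $N$ is the intersection number of this surface with $\sigma$. Hence $N/P$ is the linking number, up to the orientation convention.

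For an integer $k$ put
\[
\psi_u(k)=f_u(k)-(1-2u/n)k.
\]
This function is odd and vanishes at $\pm1$. It equals $1-k+2\lfloor uk/n\rfloor$ if $n\nmid uk$, and is one less if $n\mid uk$. Cancelling interior edges as before gives
\[
c_{\sigma,u}(\Sigma)=(n-2u)N+P\sum_i\psi_u(\tilde k_i).
\]
This proves (b), with $\epsilon=\sum_i(1-\tilde k_i)$. In (c) the sum is empty and the surface represents $[F]$, so $N=\pm\ell_\sigma$. That computation is the same in $\wT$.
\end{proof}

\subsection{Monodromies of $L$-space knots}
The following statements are taken from Schmalian--Sivek \cite[Sections 2 and 3]{SS}; see also Guo \cite{Guo}.
\begin{prop}\label{prop:SS}
Let $J$ be a hyperbolic $L$-space knot of genus $g$.
\begin{enumerate}[(a)]
\item The knot $J$ is fibred and $\delta=\kappa\mu+\lambda$ with $2\leq\kappa\leq4g-2$. A lens space slope has distance at most one from $\delta$.
\item The pseudo-Anosov monodromy has no interior fixed point.
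\item The knot $K$ has $\kappa=18$. If $\Delta_J=\Delta_K$ and $J$ has $\kappa=18$, then $J=K$.
\end{enumerate}
\end{prop}
Part (b) is due to Ni and to Ghiggini--Spano. Part (c) is the final step in the proof of the main theorem of \cite{SS}. When $\kappa=18$ the invariant foliations are non-singular and orientable, so the dilatation is Lehmer's number, and Tsang's classification \cite[Theorem 1.4 and Table 1]{Ts} determines the monodromy.

\subsection{Input from Heegaard Floer homology}
We use the mapping cone formula in the form summarized in \cite[Section 2]{McT}. For $p>0$ it labels the spin$^c$ structures on $S^3_{p/q}(J)$ by $\Z/p$. Two descriptions of a manifold as $p/q$-surgery give labellings that differ by a map $i\mapsto ji+c$ with $j^2\equiv1\pmod p$ \cite[Section 3]{McT}.

The recursion for the $d$-invariants of lens spaces gives $d(p,q,i+q)-d(p,q,i)=(2i+1-p)/p$ for $0\leq i<p$. Combining this with the Ni--Wu formula shows that, when $S^3_{p/q}(J)$ is an $L$-space,
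\begin{equation}\label{eq:fourier}
\sum_i d(S^3_{p/q}(J),i)\,\zeta^i=\frac{-2\zeta^q\Delta_J(\zeta^q)}{(1-\zeta)(1-\zeta^q)}\qquad(\zeta^p=1,\ \zeta\neq1).
\end{equation}
The non-zero torsion coefficients $t_0,t_1,\dots$ of $K$ are $(2,2,1,1,1)$.

\begin{lem}\label{lem:pos}
If $S^3_{p/q}(K')\cong S^3_{p/q}(K)$ with $p/q\geq9$ and $p\geq13$, then $K'$ is a hyperbolic $L$-space knot with $\Delta_{K'}=\Delta_K$.
\end{lem}
\begin{proof}
The surgery is an $L$-space, so $K'$ is an $L$-space knot. Its torsion coefficients decrease in steps of $0$ or $1$, and the last two non-zero ones equal $1$ by \cite[Corollary 9]{HW}. The Casson--Walker invariant gives $t_0+2\sum_{i>0}t_i=12$ \cite[Lemma 6]{McC}. The only possibility besides that of $K$ is $(2,1,1,1,1,1)$. Assume that this occurs, so that
\[
\Delta_{K'}-\Delta_K=(t-2+t^{-1})(t^2-t^{-2})(t^3-t^{-3}).
\]

Suppose $p\nmid24$. Let $n\geq5$ be an odd prime power dividing $p$ if there is one. If not, then $16\mid p$ and we take $n=8$. In both cases $j\equiv\pm1\pmod n$, so \eqref{eq:fourier} gives $\Delta_{K'}(\omega)=\pm\Delta_K(\omega)$ for $\omega$ of order $n$. The displayed formula excludes the plus sign. The polynomial $\Delta_{K'}+\Delta_K$ takes the value $2$ at $1$, so it has no root of odd prime power order. It also takes the value $2$ at $e^{\pi i/4}$. This excludes the minus sign.

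If $p\mid 24$, then $p/q=24$. Here $d(S^3_{24}(K'),1)=67/24$, whereas the largest $d$-invariant of $S^3_{24}(K)$ is $23/12$. Hence $\Delta_{K'}=\Delta_K$ in all cases.

Up to a unit, $\Delta_K(-t)$ is Lehmer's polynomial, which is irreducible and not cyclotomic. So $K'$ is not a torus knot. If $K'$ were a satellite, its companion $C$ would be fibred and its winding number $w$ non-zero. Irreducibility would give $\Delta_K(t)=\Delta_C(t^w)$, so that $w=1$ and $g(C)=5$. The pattern space would then be fibred by annuli, making the pattern trivial.
\end{proof}

\begin{lem}\label{lem:neg}
Suppose that $S^3_{-P/q}(K')\cong S^3_{-P/q}(K)$ with $P\geq21$. Then either $K'$ is fibred of genus $5$, or $q=1$ and $g(K')\geq P-3$.
\end{lem}
\begin{proof}
We work with $P/q$-surgery on the mirrors. Since $V_0(\overline K)=0$, summing $d$-invariants gives $V_0(\overline{K'})=0$. So for both knots the $d$-invariants are those of the lens space, and
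\[
HF_{\rm red}(i)\cong\bigoplus_{n\equiv i\ (P)}\mathbf A_{{\rm red},\lfloor n/q\rfloor}
\]
as graded $\mathbb F[U]$-modules \cite{Ga,McT}. A cyclic summand of $\mathbf A_{{\rm red},s}$ therefore contributes a {\em block} of $q$ summands, at the positions $sq\leq n<(s+1)q$. We call $s$ the {\em index} of the block and the dimension of the summand its {\em size}. The knot $\overline K$ has nine blocks: size two at $s=0,\pm1$, and size one at $s=\pm2,\pm3,\pm4$. Hence $\overline{K'}$ also has three blocks of size two and six of size one.

The change of labelling preserves the $d$-invariants of the lens space. By \eqref{eq:fourier} for the unknot and Franz's independence lemma \cite{Fz}, we have $j\equiv\pm1$ or $j\equiv\pm q$. Suppose that $j\equiv\pm q\not\equiv\pm1$. Then $q^2\equiv1$, so $q$ is at distance at least $5$ from $P\Z$. Count the summands of size two in each spin$^c$ structure, and take the Fourier coefficient at $\zeta=e^{2\pi i/P}$. The two descriptions give
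\[
1\leq\frac{|1-\zeta^{3q}|}{|1-\zeta|}\leq3\,\frac{|1-\zeta|}{|1-\zeta^q|}<1,
\]
which is absurd. So after conjugation $j=1$, and then $c=0$ by \eqref{eq:fourier}.

The element $1+t+\dots+t^{q-1}$ is invertible in $\Q[t]/(t^P-1)$. Thus, for each size, the indices for $\overline{K'}$ agree modulo $P$ with those for $\overline K$. The genus is one more than the largest index, and the knot is fibred when $\mathbf A_{\rm red}$ has dimension one at that index \cite[Section 2.2]{McT}. By symmetry, it remains to exclude a block with $s\geq P-4$ when $q\geq2$.

Define the {\em height} of a cyclic summand to be half the difference between its lowest grading and the $d$-invariant. By the grading on the mapping cone, the heights along a block with $s\geq0$ are $\beta+D(n)$, where $\beta$ is a constant and
\[
D(n)=\sum_{1\leq i\leq n/P}\left\lfloor\frac{n-iP}{q}\right\rfloor=\#\{(i,l): i,l\geq1,\ iP+lq\leq n\}.
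\]
The total increase along the block is the number of $i\geq1$ with $q\nmid i$ and $iP<sq$. If $s\geq P-4$, this is at least $q-1-\lfloor4q/P\rfloor$.

For $\overline K$ one reads off $\beta=s$ from the dual staircase complex. So the heights of summands of a given size vary by at most $2+\lfloor2q/P\rfloor+\lfloor3q/P\rfloor+\lfloor4q/P\rfloor$. It follows that
\[
q-3\leq\lfloor2q/21\rfloor+\lfloor3q/21\rfloor+2\lfloor4q/21\rfloor,
\]
which fails for all $q\geq4$.

Finally let $q\in\{2,3\}$. A block with $s\geq P-4$ then has $q$ distinct heights, while each block of $\overline K$ has constant height $|s|$. For $q=2$ the blocks of $\overline K$ occupy disjoint sets of spin$^c$ structures. For $q=3$ only those with $|s|\in\{3,4\}$ can overlap. In both cases the spin$^c$ structures of one block carry fewer than $q$ heights, a contradiction.
\end{proof}

\subsection{The group of $12n242$}\label{sec:group}
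By Clay and Watson \cite{CW} (see also \cite[Lemma 2.4]{Va}), the group of $K$ is
\[
\langle a,b\mid a^2b^{-1}a^2=b^2ab^2\rangle.
\]
After conjugating their peripheral elements by $a$, we have $\mu=b^2a^{-1}$ and $s=\mu^{19}\lambda=b^2aba$. With $w=ba$, the following relations hold:
\begin{equation}\label{eq:rel}
b^2=\mu a,\qquad a^2=\mu^{-1}sw^{-1},\qquad w^2=b^{-1}s,\qquad a\mu^{-1}w=sw^{-1}\mu.
\end{equation}
Let $x$ be fixed by the peripheral subgroup. These four relations correspond to the triangles
\[
\tau_1=(x,bx,b^2x),\quad\tau_2=(x,ax,a^2x),\quad\tau_3=(x,wx,w^2x),\quad\tau_4=(x,ax,a\mu^{-1}wx).
\]
As chains, the discs bounded by the relations have boundaries $2b-a-\mu$, $2a+w+\mu-s$, $2w+b-s$ and $a+2w-2\mu-s$. Therefore
\begin{equation}\label{eq:cycle}
-3\tau_1+2\tau_2+6\tau_3-7\tau_4
\end{equation}
is a relative cycle with boundary $19\mu-s=-\lambda$. It represents the fibre of $K$, suitably oriented.

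\begin{lem}\label{lem:corner}
Let $Y$ be a surgery on $K$, and let $T$ be the leaf space of any flow on $Y$ of the kind in Section~\ref{sec:flows}. Suppose that $\mu$ and $s$ fix a point $x\in T$.
\begin{enumerate}[(a)]
\item If $\mu$ moves the directions at $x$, then every $\tau_i$ is centred at one of its vertices.
\item If no $\tau_i$ is centred at one of its vertices, then $\mu$ and $s$ fix the directions at $x$.
\end{enumerate}
\end{lem}
\begin{proof}
If one of $a,b,w$ fixed $x$, then by \eqref{eq:rel} all of $G$ would. So each $\tau_i$ has distinct vertices. Let $A^\pm,B^\pm,W^\pm$ be the directions at $x$ containing $a^{\pm1}x,b^{\pm1}x,w^{\pm1}x$. Write $\mu$ and $s$ also for the amounts by which these elements rotate the directions. Translating each corner of each triangle to $x$ gives the following pairs of directions:
\[
\begin{array}{llll}
\tau_1:&(B^+,A^++\mu)&(B^-,B^+)&(A^-,B^-)\\
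\tau_2:&(A^+,W^-+s-\mu)&(A^-,A^+)&(W^+,A^-)\\
\tau_3:&(W^+,B^-)&(W^-,W^+)&(B^+-s,W^-)\\
\tau_4:&(A^+,W^-+s)&(A^-+\mu,W^+)&(W^+,W^-+\mu).
\end{array}
\]
Call a corner {\em open} if its two directions differ. This happens exactly when its vertex is the centre, so a triangle has at most one open corner. If no corner is open, then the table gives $\mu=s=0$. This proves (b).

For (a), suppose that $\mu\neq0$ and that some $\tau_i$ has no open corner. In each case we normalize one direction to be $0$.
\begin{itemize}
\item If $i=1$, then $A^-=B^\pm=0$ and $A^+=-\mu$. The second corner of $\tau_2$ is open, so $W^+=0$ and $W^-=-s$.
\item If $i=2$, then $A^\pm=W^+=0$ and $W^-=\mu-s$.
\item If $i=3$, then $W^\pm=B^-=0$ and $B^+=s$. The third corner of $\tau_4$ is open, so $A^+=s$ and $A^-=-\mu$.
\item If $i=4$, then $W^-=A^-=0$, $W^+=\mu$ and $A^+=s$. The second corner of $\tau_3$ is open, so $B^-=\mu$ and $B^+=s$.
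\end{itemize}
In the first two cases $\tau_4$ has two open corners, and in the last two cases $\tau_1$ does. This is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}
We keep the notation of Section~\ref{sec:flows} and write $S=S_\gamma$. Let $J'$ be a fibred knot of genus at most $g$ with $S^3_{p/q}(J')\cong Y$. Denote its exterior, fibre and dual knot by $M'$, $F'$ and $\gamma'$. We first show that $\gamma'$ is homotopic to a power of $\gamma$, and then that this forces $J'=J$.

\begin{prop}\label{prop:homotopic}
If $P\geq8g-1$ and $m\geq8g-1$, then $\gamma'$ fixes a point of $S$.
\end{prop}
\begin{proof}
Suppose not, and apply Lemma~\ref{lem:cong} with $\eta=\gamma'$ and $\sigma=\gamma$. The integers $X_u=c_{\gamma,u}(F')$ satisfy
\[
|X_u|\leq4g-2\quad\text{and}\quad X_u\equiv(m-2u)N\pmod P.
\]
Both $\gamma$ and $\gamma'$ generate $H_1(Y)$, so $N$ is a unit modulo $P$. If $P$ is odd, then $X_1,\dots,X_{8g-2}$ are distinct. If $P$ is even, then $X_1,\dots,X_{4g}$ are distinct and have the same parity. Neither collection fits in the interval $[2-4g,4g-2]$.
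\end{proof}

\begin{prop}\label{prop:rigid}
If $m\geq\kappa+3$ and $\gamma'$ fixes a point of $S$, then $J'=J$.
\end{prop}

We assume $m\geq\kappa+3$ until this proposition is proved. Consider a once-punctured surface $\Sigma$ with $1\leq g(\Sigma)\leq g$, a homomorphism $\pi_1(\Sigma)\to G$, and an equivariant map $\xi$ from the cusps of its universal cover to $S$. These data represent a class $i[F]$ in $H_2(Y,\gamma)=H_2(M,\partial M)$, and we assume $i\geq1$. We also allow $(G,T,S)$ to be replaced by $(\pi_1(M),\wT,\wS)$.

An ideal triangulation of $\Sigma$ determines a finite graph $\Gamma\subseteq\Sigma$, as follows. On each edge, mark the sharp turns at $S$ of the corresponding segment. In each triangle, a mark that is not at the centre appears on exactly two sides, and we join these by an arc. If the triangle is centred in $S$, we place a {\em node} in it with one leg for each of its turns. A node with one leg is a {\em root}; the other nodes have three legs. A leg with a sharp turn is joined to the corresponding mark, and a leg with turn $\pm1$ is left as a {\em free end} of that sign. Two legs joined by a path of arcs have opposite turns. Components without nodes are called {\em circles}.

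\begin{lem}\label{lem:graph}
With a suitable orientation of $\cO$, the following hold in both $T$ and $\wT$.
\begin{enumerate}[(a)]
\item We have $i=1$. Every component of $\Gamma$ other than a circle is a tree with exactly one root. There are $\kappa$ free ends, all positive.
\item The circles are essential and non-peripheral, and their isotopy classes do not depend on the triangulation.
\end{enumerate}
\end{lem}

By (a), the turns in these trees have {\em canonical} integer lifts. A leg pointing away from the root has turn equal to the number of free ends beyond it, which lies between $1$ and $\kappa$. The canonical turns of the roots sum to $\kappa$.

\begin{proof}
Let $f(\pm1)=\pm1$ and let $f$ vanish elsewhere, so that $c_{\gamma,f}(\Sigma)$ is the signed number of free ends. We first prove the lemma under the assumption
\begin{equation}\label{eq:kappa}
c_{\gamma,f}(F)=\kappa.
\end{equation}
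The signed number of free ends is then $i\kappa$. By Lemma~\ref{lem:cong}(c), for each $\sigma\neq\gamma$ at least $i(n_\sigma-2)\ell_\sigma$ triangles are centred in $S_\sigma$. By \eqref{eq:EP}, there are therefore at most $\kappa$ nodes.

A component with $\nu\geq1$ nodes, $r$ roots and first Betti number $b_1$ has $\nu+2(1-r-b_1)$ free ends. If $r=0$, then adding up all its turns shows that its signed number of free ends is zero in $\Z/m$, or in $\Z$ in the case of $\wT$. As $\nu+2<m$, this number is zero in either case. If $r\geq1$, then the signed number is at most $\nu$, with equality only for a tree with one root and positive ends. Since the total is $i\kappa$, equality holds throughout, and (a) follows. Equality also shows that every triangle without a node is centred in some $S_\sigma$, and that $c_{\sigma,1}$ is constant on the triangles centred in a given $S_\sigma$.

For (b), circles are normal curves, so they are essential. A peripheral circle would force all edges at a cusp to leave it in the same direction, and there would be no root. Any two ideal triangulations are related by flips \cite{Ha}, so it suffices to consider a flip in a quadrilateral. Let $x_0,x_1,x_2,x_3$ be the images of its vertices in cyclic order, and let $v\in S$.

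We claim that if $x_0$ and $x_2$ lie in one direction at $v$, then so does $x_1$ or $x_3$. Otherwise the triangles $(x_0,x_1,x_2)$ and $(x_2,x_3,x_0)$, which both belong to one of the two triangulations, have the same centre and opposite turns. This is impossible in $S_\sigma$, where $c_{\sigma,1}$ is constant. It is impossible for two roots, whose canonical turns are positive with sum at most $\kappa<m$. It is also impossible for two other nodes, whose canonical turns have the form $k,k',-k-k'$ with $k,k'>0$ and $k+k'\leq\kappa$, so that their directions have the same cyclic order. The claim holds equally with the diagonals exchanged.

Suppose a circle, whose marks are at $v$, passes through the quadrilateral. If it crosses the diagonal, then the four vertices occupy just two directions at $v$. If it does not, then the claim gives the same conclusion. By the claim again, the two directions do not alternate. Hence the circle joins the same two sides of the quadrilateral after the flip. This proves (b).

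It remains to verify \eqref{eq:kappa}, and we do so first in $\wT$. Write $f(k)=k+f_0(k)$. Since $f_0(1)=0$, the contribution of $f_0$ cancels along edges as in Lemma~\ref{lem:cong}(a). The function $k\mapsto k$ contributes the sum, over the corners at the puncture, of the differences between consecutive directions. This is the amount by which $\lambda$ translates the directions at its cusp, namely $\kappa$ for a suitable orientation.

So the lemma holds in $\wT$, and we apply it to $F$ itself. By (b), the circles form a multicurve preserved by the pseudo-Anosov monodromy, so there are none. Thus all turns at $\wS$ have absolute value at most $\kappa\leq m-3$. The triangles of $F$ therefore project injectively to $T$, and sharp turns remain sharp. This gives \eqref{eq:kappa} in $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $\rho\colon\pi_1(M')\to G$ be the quotient map. Up to conjugacy $\gamma'=\gamma^i$, and $i\neq0$ because $\gamma'$ normally generates $G$. Orient $\gamma'$ so that $i\geq1$. We obtain a $\rho$-equivariant map $\xi$ from the cusps of $\pi_1(M')$ to $S$. As $J'$ is fibred, these are also the cusps of $\pi_1(F')$. The surface $F'$ represents $i[F]$, so $i=1$ by Lemma~\ref{lem:graph}.

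Next, $J'$ is hyperbolic. It is not a torus knot, since $Y$ is hyperbolic. If it were a satellite, then the surgery would turn a companion solid torus into another solid torus, as in \cite[Lemma 5]{McC}. By Gabai's theorem \cite{Gab}, $\gamma'$ would be a braid of winding number at least two in the latter, and hence a proper power in $G$. But a root of $\gamma$ fixes the unique fixed point of $\gamma$, whose stabilizer is $\langle\gamma\rangle$.

The monodromy of $J'$ is thus pseudo-Anosov. It preserves the multicurve of Lemma~\ref{lem:graph}(b), so $\xi$ has no circles.

Fix an ideal triangulation of $F'$. With the canonical turns each triangle lifts to $\wT$, and its lift is determined by that of any one side. The dual graph of the triangulation in the universal cover is a tree. So we obtain a lift $\tilde\xi$ of $\xi$ with values in $\wS$, unique up to a unique element of $\ker(\pi_1(M)\to G)$. By uniqueness, $\tilde\xi$ is equivariant for a lift of $\rho|_{\pi_1(F')}$, and it represents $[F]$.

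Now apply Lemma~\ref{lem:graph} to $\tilde\xi$. It has no circles for the chosen triangulation, and hence none for any other. So for every triangulation its turns at $\wS$ are at most $\kappa$ in absolute value, and its graph coincides with that of $\xi$. In other words, $\tilde\xi$ is the lift with canonical turns for every triangulation.

It follows that for any $h\in\pi_1(M')$, the map $\tilde\xi\circ h$ is a lift of $\rho(h)\circ\xi$ with canonical turns. Hence $\tilde\xi\circ h=\Theta(h)\circ\tilde\xi$ for a unique lift $\Theta(h)\in\pi_1(M)$ of $\rho(h)$. The homomorphism $\Theta$ preserves peripheral subgroups, so it is induced by a map $(M',\partial M')\to(M,\partial M)$. Since $\Theta$ lifts $\rho$, this map extends over the surgery solid tori to a map $Y\to Y$ inducing the identity on $G$. As $Y$ is aspherical, the degree is one.

Thus $\Theta$ is surjective. It is an isomorphism on abelianizations, and it maps the commutator subgroup, which is free of rank at most $2g$, onto a free group of rank $2g$. So $\Theta$ is an isomorphism. By Waldhausen's theorem \cite{Wal}, $M'\cong M$, and by Gordon--Luecke \cite{GL}, $J'=J$.
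\end{proof}

Since $8g-1\geq\kappa+3$, Propositions~\ref{prop:homotopic} and~\ref{prop:rigid} prove Theorem~\ref{thm:general}.

\begin{proof}[Proof of Corollary~\ref{cor:Lspace}]
By \cite[Theorem 1.8]{McT}, a knot sharing $p/q$-surgery with $J$ is fibred of genus $g$ if $p\geq12+4q^2-2q+4qg$, or if $q\geq2$ and $p\leq\min\{2q-12-4q^2,-2qg\}$. As $g\geq2$, our hypothesis implies one of these conditions. Moreover $\Delta(p/q,\delta)\geq|p|-(4g-2)q\geq8g$ by Proposition~\ref{prop:SS}(a). So Theorem~\ref{thm:general} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Suppose that $Y=S^3_{p/q}(K)\cong S^3_{p/q}(K')$. Let $\gamma$ and $\gamma'$ be the two dual knots, and let $F$ be the fibre of $K$.

\begin{claim}
If $q\geq25$, then $K'=K$.
\end{claim}
\begin{proof}
A maximal cusp of a hyperbolic knot has area at least $3.35$ and meridian of length at most $6$; see the proof of \cite[Lemma 4]{McC}. So, as noted by Wakelin \cite{Wa}, a slope with denominator at least $25$ has normalized length at least $25\sqrt{3.35}/6>7.5832$. By Hodgson and Kerckhoff \cite[Theorem 5.11 and Corollary 5.13]{HK}, filling such a slope gives a hyperbolic manifold and lowers the volume by less than $0.198$.

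Hence $Y$ is hyperbolic and $2.62<\vol(Y)<2.83$. By \cite[Lemma 5]{McC}, $K'$ is a hyperbolic knot $J$ or a cable of one, and $Y$ is a surgery on $J$ with denominator at least $25$. Thus $2.62<\vol(J)<3.03$. By \cite{GHMTY}, in the form of \cite[Theorem 2]{McC}, $J$ is $5_2$ or $K$ up to mirroring. The Casson--Walker and $\nu^+$ arguments in \cite[Claims 1 and 2]{McC} hold for all non-zero slopes, and they leave only $K'=K$.
\end{proof}

\begin{claim}
If $q\geq2$ and $p\leq-21$, then $K'=K$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:neg}, $K'$ has a fibre $F'$ of genus $5$. We use the flow coming from $K$, for which $m=18q+P$. By Proposition~\ref{prop:rigid} it suffices to show that $\gamma'$ fixes a point of $S_\gamma$. Suppose it does not. Then $P\leq38$ by Proposition~\ref{prop:homotopic}, and Lemma~\ref{lem:cong} applies to $F'$ with $N$ a unit modulo $P$.

As $u$ varies modulo $P$, the number $(m-2u)N+P\epsilon$ runs through all residues modulo $2P$ of one parity. At least $P-19$ of these have no representative in $[-18,18]$, and they correspond to consecutive values of $uN$. There are at least two of them, and at least five if $6\mid P$. So we may choose one for which $u$ is coprime to $\gcd(P,m)=\gcd(P,18)$. Since $|c_{\gamma,u}(F')|\leq18$, the number $e_u$ is odd for every $0<u<m$ in this residue class.

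If $(P,q)=(37,2)$, then $m=73$ is prime and $e_u=0$, a contradiction. Otherwise $m>2P$, so the residue class has representatives $u$ and $u+P$ between $0$ and $m$. No non-zero element of $\Z/m$ is killed by both, and no element of order $2$ or $3$ is killed by either. As $e_u$ and $e_{u+P}$ are odd, $\sum[k_i]\in\cA$ involves two different classes $[k]$ and $[k']$ with $uk=0$ and $(u+P)k'=0$.

By Lemma~\ref{lem:cong}(a), at least $2P\geq42$ turns of the $18$ triangles of $F'$ lie in these two classes. So some triangle has all three of its turns in them, and two of its turns are equal. Then one of $k,k'$ has order $3$ or is $\pm2$ times the other. In the latter case it is killed by both $u$ and $u+P$. Both possibilities were excluded above.
\end{proof}

\begin{claim}\label{cl:pos}
If $p/q>17$, then $K'=K$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:pos}, $K'$ is a hyperbolic $L$-space knot with $\Delta_{K'}=\Delta_K$. This time we use the flow coming from $K'$, and $\kappa$, $m=p-\kappa q$ and $T$ refer to that flow.

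If $\kappa=18$, then we are done by Proposition~\ref{prop:SS}(c). If $\kappa=17$, then by \eqref{eq:EP} there is a single interior singularity, contrary to Proposition~\ref{prop:SS}(b). So we assume $\kappa\leq16$ and derive a contradiction. The lens space slopes $18$ and $19$ are excluded by Proposition~\ref{prop:SS}(a). For the remaining slopes $m\geq3$, so $Y$ is hyperbolic, and this excludes the toroidal slope $20$. Thus $p\geq21$.

Write $\gamma=j\gamma'$ in $H_1(Y)$. The two knots have the same self-linking number $\pm q^{-1}/p$, so $j^2\equiv1\pmod p$. Let $x$ be the base point of $\gamma$, and put
\[
X_u=c_{\gamma',u}(F),\qquad Z=\sum_{\sigma\neq\gamma'}c_{\sigma,1}(F).
\]
These can be computed from the cycle \eqref{eq:cycle}. Modulo $p$, Lemma~\ref{lem:cong}(b) and \eqref{eq:EP} give
\begin{align}
X_u&\equiv(m-2u)N,\quad qN\equiv\pm j&&\text{if }x\notin S_{\gamma'},\label{eq:X}\\
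Z&\equiv\pm j(18-\kappa)\not\equiv0&&\text{if }x\notin S_\sigma\text{ for all }\sigma\neq\gamma'.\label{eq:Z}
\end{align}

Suppose that $x\in S_{\gamma'}$. Then $\gamma$ moves the $m$ directions at $x$. So does $\mu=\gamma^{\pm q}$, because $\gcd(q,m)=1$. By Lemma~\ref{lem:corner}(a), every $\tau_i$ is centred in $S_{\gamma'}$. Hence $Z=0$, contrary to \eqref{eq:Z}. So $x\notin S_{\gamma'}$.

Call a triangle {\em active} if it is centred in $S_{\gamma'}$. Since $X_1-X_2\equiv2N\not\equiv0$, some $\tau_i$ is active. If all four were active, then Lemma~\ref{lem:corner}(b) and the choice of base point would force $x$ to be an end. Then $Z=0$ would again contradict \eqref{eq:Z}. Thus
\begin{equation}\label{eq:active}
\text{some, but not all, of $\tau_1,\dots,\tau_4$ are active.}
\end{equation}
In particular $|X_1|\leq16$. The appendix shows that \eqref{eq:active} is impossible when $m\geq5$. If $m\leq4$, then $\kappa=16$ and $p/q$ is $52/3$ or $35/2$.

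For $52/3$ we have $m=4$ and $j\in\{\pm1,\pm25\}$. Then \eqref{eq:X} gives $X_1\equiv\pm18\pmod{52}$, which is impossible.

For $35/2$ we have $m=3$ and $j\in\{\pm1,\pm6\}$. If $j=\pm1$, then $X_1\equiv\pm17\pmod{35}$, which is impossible. So $j=\pm6$ and $X_1=\pm3$. By Proposition~\ref{prop:SS}(b), the interior singularities have three prongs. If $x$ were one of the corresponding branch points, then $\mu=\gamma^{\pm2}$ would move the directions at $x$, and by Lemma~\ref{lem:corner}(a) no $\tau_i$ would be active. So \eqref{eq:Z} applies and $Z=\pm12$. The only way to write $12$ as a signed sum of a proper subset of $\{3,2,6,7\}$ is $3+2+7$. Hence only $\tau_3$ is active and $X_1=\pm6$, a contradiction.
\end{proof}

The three claims together prove Theorem~\ref{thm:main}.

\section{The remaining slopes}\label{sec:rest}
Theorem~\ref{thm:main} does not cover the negative integers or the finitely many slopes with $q\leq24$ and $-20\leq p\leq17q$. Theorem~\ref{thm:general} gives partial information about both sets.

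Together with Lemma~\ref{lem:pos}, it shows that a slope $p/q\geq9$ is characterizing for $K$ whenever $39\leq p\leq18q-39$. The proof of Claim~\ref{cl:pos} does not extend to all $L$-space slopes, because $K'$ gives no pseudo-Anosov flow on $Y$ when $|p-\kappa q|\leq1$.

Together with Lemma~\ref{lem:neg}, it shows that if $n\geq39$ and $K'\neq K$ has the same $(-n)$-surgery as $K$, then $g(K')\geq n-3$. For other knots, Baker and Motegi \cite{BM} have constructed knots sharing $n$-surgery whose genera do grow with $|n|$. We do not know how to exclude this for $K$.

\appendix
\section{Completing the proof of Claim~\ref{cl:pos}}
We keep the notation of Claim~\ref{cl:pos}, with $p\geq21$ and $m\geq5$, and show that \eqref{eq:active} leads to a contradiction.

Let $\tau_0=(x,bx,wx)$. By \eqref{eq:rel}, the tetrahedron $(b^{-1}x,x,bx,wx)$ has faces $b^{-1}\tau_1$, $ba^{-1}\tau_2$, $\tau_3$ and $\tau_0$. Let $R_i\in\cA$ be the sum of the symbols of the turns of $\tau_i$ if $\tau_i$ is active, and zero otherwise. The cocycle identity and Lemma~\ref{lem:cong}(a) give
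\begin{equation}\label{eq:R}
R_1+R_2=R_3+R_0,\qquad R:=-3R_1+2R_2+6R_3-7R_4\in p\cA.
\end{equation}
Since $m\geq5$, an active triangle has $R_i\neq0$. The absolute values of the coefficients of $R_i$ sum to at most $3$. If $[k]$ has coefficient at least $2$, then the turns are $(k,k,-2k)$, and the coefficient is $3$ exactly when $3k=0$.

Consider a branch point that is not a vertex of the tetrahedron. If the vertices occupy four directions there, then all four faces are centred at it. If they occupy three, then exactly two faces are, and these have the same turns up to sign. Otherwise no face is.

\subsection*{Four directions at a point of $S_{\gamma'}$}
Here $\tau_0,\dots,\tau_3$ are active, so $R_4=0$.

Suppose $R=0$. Then $R_2$ is divisible by $3$ and $R_1$ by $2$, so $R_2=3[k]$ and $R_1=2[k']$ for different classes $[k]$ and $[k']$. Now \eqref{eq:R} gives $R_3=[k']-[k]$ and $R_0=[k']+4[k]$, which is impossible.

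So some class $[k]$ has coefficient at least $21$ in $R$. Each of the six differences between the four directions occurs in two faces, and they contribute to $R$ with weights $8,6,5,3,3,2$ up to sign. Hence at least four of the differences equal $\pm k$. This forces the directions to form a coset of a subgroup of order four, so $m\geq8$ and $X_1=X_5$. By \eqref{eq:X}, $p$ divides $8N$, which is impossible.

\subsection*{At most three directions at every point of $S_{\gamma'}$}
Now the active faces of the tetrahedron come in pairs. According to whether $\tau_0$ is paired with $\tau_3$, $\tau_2$ or $\tau_1$, the two pairs and $\tau_4$ enter the cycle \eqref{eq:cycle} with weights
\[
\{5,6,7\},\qquad\{3,2,7\}\qquad\text{or}\qquad\{8,3,7\},
\]
up to sign. By \eqref{eq:active}, one or two of these three groups are active.

Suppose first that all active triangles have the same triple of turns up to sign, and that it enters \eqref{eq:cycle} with total weight $e$. Then $p$ divides $\alpha e$ for some $\alpha\in\{1,2,3\}$ by \eqref{eq:R}. Also $X_1-X_2\equiv2N$ is a multiple of $e$. So $p$ divides $2\alpha N$, which is impossible.

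Thus two groups are active, with triples that differ even up to sign. Let $h,h'$ be their weights and $h''$ the third weight. Choose the signs of the triples so that $R=hQ+h'Q'$, where $Q,Q'\in\cA$ are their sums of symbols.

If a class has coefficients $(\alpha,\alpha')\neq(0,0)$ in $(Q,Q')$, then $|\alpha|$ and $|\alpha'|$ are not both at least $2$. Since $h,h'\geq2$ are coprime, $h\alpha+h'\alpha'$ is non-zero. Its absolute value is at most $31$, so
\begin{equation}\label{eq:p}
|h\alpha+h'\alpha'|=p\leq31.
\end{equation}
In particular, exactly one of $|\alpha|,|\alpha'|$ is at least $2$.

Suppose that two classes $[k],[k']$ occur. Then the triples are $\pm(k,k,-2k)$ and $\pm(k',k',-2k')$. If $3k=0$, then $[k']$ does not occur in $Q$, so \eqref{eq:p} forces $3k'=0$ and the classes coincide. The same holds with $k$ and $k'$ exchanged. So neither has order $3$, and \eqref{eq:p} forces $k'=\pm2k$ and $k=\pm2k'$. Then $5k=0$ and
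\[
Q=\pm(2[k]-[2k]),\qquad Q'=\pm([k]+2[2k]).
\]
One of the two classes has coefficients of opposite sign, contrary to \eqref{eq:p}.

So only one class $[k]$ occurs, say with $|\alpha|\geq2$ and $|\alpha'|=1$. The first triple shows that $3k=0$ or $2k\in\{\pm1,m/2\}$. The second shows that $k\in\{\pm2,m/2\pm1\}$. Hence $k=\pm2$ and $m\in\{5,6,8\}$. By \eqref{eq:p} we have $q=1$, so $21\leq p=\kappa+m\leq16+m$.
\begin{itemize}
\item If $m=5$, then $2h+h'=21$. No pair of weights satisfies this.
\item If $m=8$, then $2h+h'=p$, so $\{h,h'\}=\{7,8\}$ and $p\in\{22,23\}$. Up to a common sign the triples are $(2,2,4)$ and $(2,-1,-1)$, so $X_1=\pm1$. But \eqref{eq:X} gives $X_1^2\equiv36\pmod p$.
\item If $m=6$, then $3h\pm h'=p\in\{21,22\}$. So $(p,h,h',h'')$ is $(21,5,6,7)$, $(21,8,3,7)$ or $(22,5,7,6)$. As $R\neq0$, Lemma~\ref{lem:cong}(a) shows that $\gamma$ has an axis. Thus $x$ is an end and $Z\in\{0,\pm h''\}$. In none of the three cases is $Z^2\equiv(24-p)^2\pmod p$, as \eqref{eq:Z} requires.
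\end{itemize}
Every case is contradictory, which completes the proof of Claim~\ref{cl:pos}.

\end{document}
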